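\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{The Schrijver--Seymour conjecture for graphs and linear matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid of rank $r$ whose elements have weights in an abelian group $\Gamma$. Let $w(M)$ be the set of weights of its bases and let $H$ be the stabilizer of $w(M)$. In 1990 Schrijver and Seymour conjectured the following extension of Kneser's theorem: $|w(M)|\geq |H|\big(\sum_{Q\in\Gamma/H}\rk(w^{-1}(Q))-r+1\big)$.

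We prove this for every abelian group when $M$ is representable in characteristic zero, which settles the conjecture for the spanning trees of a graph. We also prove it for matroids representable over any field when $\Gamma$ is cyclic. For arbitrary matroids we prove a related statement, the proximity conjecture for bases that avoid a set of forbidden weights.
\end{abstract}

\section{Introduction}

Zero-sum Ramsey theory asks when a structure weighted by a group must contain a substructure of total weight zero. A natural way to find one is to show that the substructures take so many different weights that zero cannot be missed. For sequences this leads from the Cauchy--Davenport theorem to the Erd\H{o}s--Ginzburg--Ziv theorem. For graphs, an early example is the zero-trees theorem: every $\ZZ_n$-weighting of the edges of $K_{n+1}$ has a spanning tree of weight zero. It was proved by Bialostocki and Dierker \cite{BD} for prime $n$ and by F\"uredi and Kleitman \cite{FK} in general; see also \cite{SS91}. In this paper we count the different weights taken by the spanning trees of an arbitrary graph and, more generally, by the bases of a matroid.

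\begin{defn}
Let $M$ be a matroid on a finite set $E$, let $\Gamma$ be an abelian group and let $w:E\to\Gamma$. The \emph{weight} of $B\subseteq E$ is $w(B)=\sum_{e\in B}w(e)$, and $w(M)$ is the set of weights of the bases of $M$. The \emph{stabilizer} of a set $S\subseteq\Gamma$ is the subgroup $\{g\in\Gamma:S+g=S\}$.
\end{defn}

In their paper on spanning trees of different weights, Schrijver and Seymour \cite{SS90} proposed the following bound.

\begin{conjecture}[Schrijver--Seymour]\label{conj}
If $M$ has rank $r$ and $H$ is the stabilizer of $w(M)$, then
\begin{equation}\label{eq:SS}
|w(M)|\geq |H|\Big(\sum_{Q\in\Gamma/H}\rk\big(w^{-1}(Q)\big)-r+1\Big).
\end{equation}
\end{conjecture}

For the graph obtained from a path with two edges by adding parallel edges, \eqref{eq:SS} is Kneser's theorem \cite{Kneser}, $|A+B|\geq|A+H|+|B+H|-|H|$. Schrijver and Seymour proved the conjecture when $\Gamma$ has prime order. DeVos, Goddyn and Mohar \cite{DGM} proved it for every $\Gamma$ when $M$ is obtained from a uniform matroid by adding parallel elements, a result now widely used in the study of subsequence sums. The conjecture is also known when $\Gamma$ is cyclic of prime power order or $|\Gamma|$ is a product of two primes (see \cite{DGM,LX}). To our knowledge it has remained open even for graphs with weights in a general cyclic group.

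Our proof of Theorem \ref{prox} below adapts the switching step of the method by which Shapiro \cite{Shapiro} bounds the zero-sum Ramsey numbers of degenerate graphs over $\ZZ_p$, following Colucci and D'Emidio \cite{CD} and Katz, Lian, Malekshahian and Shapiro \cite{KLMS}. One collects local modifications of an embedding that can be made independently, and adds up their effects with the Cauchy--Davenport theorem. If the search for one more modification stalls, the failure itself shows that the weighting is highly structured. A similar dichotomy holds for generic linear combinations of the elements of a matroid. There a stalled search produces a period of $w(M)$, which gives our main result.

\begin{theorem}\label{main}
Let $M$ be representable over a field $\FF$. Suppose that $\FF$ has characteristic zero, or that $\FF$ has characteristic $p$ and $\Gamma$ has no subgroup isomorphic to $\ZZ_p\times\ZZ_p$. Then \eqref{eq:SS} holds for every $w:E\to\Gamma$.
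\end{theorem}

Thus Conjecture \ref{conj} holds over all abelian groups for graphic, cographic, regular and transversal matroids, and over all cyclic groups for all representable matroids. Uniform matroids are representable over $\mathbb{Q}$, so the theorems of Kneser and of DeVos, Goddyn and Mohar are special cases. Neither is used in the proof. We do not prove the conjecture for all matroids, and we discuss the remaining cases in Section \ref{sec:conclusion}.

As an application, the complete graph in the zero-trees theorem can be replaced by any graph with the same connectivity.

\begin{corollary}\label{cor}
Let $\Gamma$ be a finite abelian group and let $G$ be a $|\Gamma|$-connected graph on $n$ vertices, where the exponent of $\Gamma$ divides $n-1$. Then every weighting $w:E(G)\to\Gamma$ has a spanning tree of weight zero.
\end{corollary}

For $\Gamma=\ZZ_q$ the connectivity cannot be lowered. If a vertex has degree $q-1$, give its edges weight $1$ and all other edges weight $0$. Then no spanning tree has weight zero.

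Our second theorem holds for every matroid. Call a base \emph{$F$-avoiding} if its weight does not lie in $F\subseteq\Gamma$.

\begin{theorem}\label{prox}
Let $M$ be any matroid, let $w:E\to\Gamma$ and let $F\subseteq\Gamma$ be finite. Let $c:E\to\mathbb{R}$ be a cost function and let $A$ be a base of minimum cost. If $M$ has an $F$-avoiding base, then some $F$-avoiding base $B$ that has minimum cost among the $F$-avoiding bases satisfies $|A\setminus B|\leq|F|$.
\end{theorem}

With $c=0$ this is the proximity conjecture of H\"orsch, Imolay, Mizutani, Oki and Schwarcz \cite{HIMOS}. The case $F=\Gamma\setminus\{g\}$, with and without costs, was conjectured by Liu and Xu \cite{LX}, who related it to Conjecture \ref{conj}. Garamv\"olgyi, Mizutani, Oki, Schwarcz and Yamaguchi \cite{GMOSY} proved the version without costs for sparse paving matroids and for $|F|\leq4$. We are not aware of an earlier proof of the general statement.

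\section{Theorem \ref{main}}

Here we state the key lemmas and deduce Theorem \ref{main} and Corollary \ref{cor} from them. The proof of the main lemma, Lemma \ref{lem:key}, is postponed to Section \ref{sec:key}. We will need two standard facts about fields.

\begin{theorem}[Primitive element theorem and Steinitz's theorem, see \cite{vdW,Lang}]\label{fields}
Let $L=K(x_1,\dots,x_d)$ be a finite extension in which all but at most one of the $x_i$ are separable over $K$. Then $L$ is generated over $K$ by a single element. A finite extension generated by a single element has only finitely many intermediate fields.
\end{theorem}

\subsection{Terminology}

We write $\rk$ and $\cl$ for the rank function and closure operator of $M$, and we put $\rho(g)=\rk(w^{-1}(g))$ for $g\in\Gamma$. A set $S\subseteq\Gamma$ is \emph{aperiodic} if its stabilizer is trivial. The pair $(\FF,\Gamma)$ is \emph{admissible} if it satisfies the hypothesis of Theorem \ref{main}.

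Given a finite field extension $L/K$, all dimensions are taken over $K$. For a $K$-subspace $U\subseteq L$ let $\Stab(U)=\{a\in L:aU\subseteq U\}$. This is a $K$-subalgebra of $L$, and hence an intermediate field. A $K$-subspace $V\subseteq L^r$ is \emph{spanning} if it spans $L^r$ over $L$. Its \emph{determinant space} is
$$D(V)=\operatorname{span}_K\{\det(v_1,\dots,v_r):v_1,\dots,v_r\in V\}\subseteq L.$$
For $\bv=(v_1,\dots,v_{r-1})\in V^{r-1}$ we define the $K$-linear map
$$\varphi_\bv:V\to L,\qquad \varphi_\bv(u)=\det(v_1,\dots,v_{r-1},u),$$
and we denote its image by $W_\bv$. Note that $W_\bv\subseteq D(V)$.

\subsection{Proof overview and key lemmas}

After passing to $\Gamma/H$, our task is to show that
\begin{equation}\label{eq:aper}
|w(M)|\geq\sum_{g\in\Gamma}\rho(g)-r+1\qquad\text{whenever $w(M)$ is aperiodic.}
\end{equation}
Consider first the direct approach. Fix a base $b_1,\dots,b_r$, and let $C_i$ be the set of $g$ for which $b_i\in\cl(w^{-1}(g)\cup\{b_1,\dots,b_{i-1}\})$. Each $b_i$ can be switched to an element of any weight in $C_i$, independently for different $i$, and $\sum_i|C_i|=\sum_g\rho(g)$. (We prove a version of this in Section \ref{sec:prox}.) Over $\ZZ_p$, the Cauchy--Davenport theorem applied to $C_1+\dots+C_r$ gives \eqref{eq:aper}. In other groups this sumset may be small because it has a period. Different bases may have different periods, and then we learn nothing about $w(M)$.

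We get around this by treating all bases at once. We encode the weighted matroid as a subspace $V\subseteq L^r$, so that bases become determinants. We then fix $r-1$ generic vectors of $V$ and let the last one vary. If this gives too few values, we try to gain another by modifying one of the fixed vectors. By genericity the attempt fails, and the failure shows that the values already obtained are invariant under a field larger than $K$. There are only finitely many such fields, and one generic choice can be made for all of them.

The encoding of a group by a field extension, and the use of the finiteness of the set of intermediate fields, come from the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}; see also \cite{BSZ}. We begin by reducing to a finite group.

\begin{lemma}\label{lem:reduce}
To prove Theorem \ref{main}, it suffices to prove \eqref{eq:aper} when $\Gamma$ is finite, $(\FF,\Gamma)$ is admissible and $r\geq1$.
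\end{lemma}

\begin{proof}
If $r=0$, both sides of \eqref{eq:SS} equal $1$. Since $H\subseteq w(M)-w(M)$, the group $H$ is finite and we may replace $\Gamma$ by the subgroup generated by the weights. So let $\Gamma=\ZZ^a\oplus T$ with $T$ finite and $H\leq T$. In characteristic $p$, admissibility says that the $p$-part of $T$ is cyclic, and this passes to $T/H$. The image of $w(M)$ in $\Gamma/H$ is aperiodic and has $|w(M)|/|H|$ elements, so \eqref{eq:SS} is exactly \eqref{eq:aper} for the quotient weighting. We may therefore assume that $S=w(M)$ is aperiodic.

Choose a prime $N$, different from the characteristic of $\FF$, so large that the kernel of the projection $\pi:\Gamma\to\ZZ_N^a\oplus T$ contains no nonzero element of the finite set
$$(S+S-S-S)\cup\{w(e)-w(e'):e,e'\in E\}.$$
The finite group $\ZZ_N^a\oplus T$ is admissible with $\FF$, and $\pi$ changes neither side of the inequality in \eqref{eq:aper}. It remains to check that $\pi(S)$ is aperiodic. An element of its stabilizer has the form $\pi(s-s')$ with $s,s'\in S$. For each $x\in S$ there is then $y\in S$ with $\pi(x+s-s'-y)=0$, and so $x+s-s'=y$. Hence $s-s'$ stabilizes $S$, which gives $s=s'$.
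\end{proof}

\begin{lemma}\label{lem:encode}
Let $\Gamma$ be finite, let $(\FF,\Gamma)$ be admissible, and let $M$ be a matroid of rank $r\geq1$ that is representable over $\FF$. There are an infinite field $K$, a finite extension $L/K$ with finitely many intermediate fields, and a spanning $K$-subspace $V\subseteq L^r$ such that
\begin{enumerate}
\item $\dim V=\sum_{g\in\Gamma}\rho(g)$,
\item $\dim D(V)=|w(M)|$, and
\item if $w(M)$ is aperiodic, then $\Stab(D(V))=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\ZZ_{n_1}\oplus\dots\oplus\ZZ_{n_d}$ with $d\geq1$ and all $n_i\geq 1$. Take indeterminates $x_1,\dots,x_d$ and set
$$L=\FF(x_1,\dots,x_d),\qquad K=\FF(x_1^{n_1},\dots,x_d^{n_d}).$$
For $g=(g_1,\dots,g_d)\in\Gamma$ with $0\leq g_i<n_i$, put $X^g=x_1^{g_1}\cdots x_d^{g_d}$. The monomials $X^g$ form a basis of $L$ over $K$, and $X^gX^h$ is a nonzero $K$-multiple of $X^{g+h}$. By admissibility, at most one $n_i$ is zero in $\FF$. The element $x_i$ is separable over $K$ whenever $n_i$ is nonzero in $\FF$, so by Theorem \ref{fields} there are finitely many intermediate fields.

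Let $(u_e)_{e\in E}$ be vectors in $\FF^r$ representing $M$. They also represent $M$ over $K$ and over $L$. Define
$$V=\operatorname{span}_K\{X^{w(e)}u_e:e\in E\},$$
which is spanning. We have $L^r=\bigoplus_gX^gK^r$, and the generators of $V$ that lie in $X^gK^r$ span a space of dimension $\rho(g)$. This proves the first statement.

By multilinearity, $D(V)$ is spanned by the determinants of $r$-tuples of generators. Such a determinant is a nonzero $K$-multiple of $X^{w(B)}$ if the tuple lists a base $B$, and it is zero otherwise. Therefore
$$D(V)=\operatorname{span}_K\{X^s:s\in w(M)\},$$
which proves the second statement.

Finally, let $a=\sum_ga_gX^g\in\Stab(D(V))$, where $a_g\in K$. For each $s\in w(M)$ we have $aX^s\in D(V)$, so $g+s\in w(M)$ whenever $a_g\neq0$. Every such $g$ lies in the stabilizer of $w(M)$. If $w(M)$ is aperiodic, it follows that $a\in K$.
\end{proof}

\begin{lemma}\label{lem:key}
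Let $K$ be an infinite field and let $L/K$ be a finite extension with finitely many intermediate fields. Let $r\geq1$, and let $V\subseteq L^r$ be a spanning $K$-subspace with $\Stab(D(V))=K$. Then there is $\bv\in V^{r-1}$ such that
$$\dim W_\bv=\dim V-r+1.$$
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:reduce} we may assume that $\Gamma$ is finite, $r\geq1$ and $w(M)$ is aperiodic. Take $L/K$ and $V$ from Lemma \ref{lem:encode}. Then $\Stab(D(V))=K$, so Lemma \ref{lem:key} provides a tuple $\bv$ for which
$$|w(M)|=\dim D(V)\geq\dim W_\bv=\dim V-r+1=\sum_{g\in\Gamma}\rho(g)-r+1.$$
This is \eqref{eq:aper}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

We need a lower bound on the sum of ranks in \eqref{eq:SS}.

\begin{lemma}\label{lem:cover}
Let $G$ be a $k$-connected graph on $n$ vertices, where $k\geq1$. Let $\mathcal{C}$ be a family of proper subsets of $V(G)$, with repetitions allowed, each of size at least $2$. If every edge of $G$ lies inside a member of $\mathcal{C}$, then $\sum_{C\in\mathcal{C}}(|C|-1)\geq n+k-2$.
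\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, note that $C$ contains at most $|C|-1$ edges of a fixed spanning tree. Now let $k\geq2$. Since $G$ is connected and no member is all of $V(G)$, some vertex $v$ lies in at least two members.

If $V(G)\setminus\{v\}$ is a member, it contributes $n-2$ to the sum. The members containing $v$ cover its neighbors, so they contribute at least $k$ more, and we are done. Otherwise, delete $v$ from every member and discard any singletons. The sum drops by at least $2$, and the new family satisfies the hypotheses for the $(k-1)$-connected graph $G-v$. By induction, the original sum is at least $(n-1)+(k-1)-2+2=n+k-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $M$ be the cycle matroid of $G$, which has rank $n-1$ and is representable over $\mathbb{Q}$. Let $H$ be the stabilizer of $w(M)$. Suppose that $w^{-1}(Q)$ contains a spanning tree for some $Q\in\Gamma/H$. The weight of this tree lies in $H$, because the exponent of $\Gamma$ divides $n-1$. As $w(M)$ is a union of cosets of $H$, it contains $0$.

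Otherwise, apply Lemma \ref{lem:cover} to the vertex sets of the nontrivial components of all the graphs $w^{-1}(Q)$. This gives $\sum_Q\rk(w^{-1}(Q))\geq n+|\Gamma|-2$. By Theorem \ref{main} we get $|w(M)|\geq|\Gamma|$, and again $0\in w(M)$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Throughout this section $K$, $L$ and $V$ are as in Lemma \ref{lem:key}, and $D=D(V)$. Let $m$ be the maximum of $\dim W_\bv$ over all $\bv\in V^{r-1}$, and call $\bv$ \emph{maximal} if $\dim W_\bv=m$. Since $V$ is spanning, $m\geq1$. In particular, the entries of a maximal tuple are linearly independent over $L$.

The proof has two steps. We first show that an unexpected element in the kernel of $\varphi_\bv$, for a maximal $\bv$, forces $W_\bv$ to have a stabilizer larger than $K$. We then find a maximal $\bv$ with $\Stab(W_\bv)=K$.

\subsection{A stalled modification gives a period}

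The perturbation used in the next proof is the one from Flanders' work on spaces of matrices of bounded rank \cite{Flanders}.

\begin{claim}\label{cl:period}
Let $\bv=(v_1,\dots,v_{r-1})$ be maximal, and suppose that $z=a_1v_1+\dots+a_{r-1}v_{r-1}$ lies in $V$, where $a_1,\dots,a_{r-1}\in L$. Then $a_i\in\Stab(W_\bv)$ for every $i$.
\end{claim}

\begin{proof}
Write $\varphi=\varphi_\bv$ and $W=W_\bv$. Fix $i$ and $u\in V$. We must show that $a_i\varphi(u)\in W$.

For $t\in K$, let $\bv(t)\in V^{r-1}$ be obtained from $\bv$ by replacing $v_i$ with $v_i+tu$. Then $\varphi_{\bv(t)}=\varphi+t\psi$, where
$$\psi(y)=\det(v_1,\dots,v_{i-1},u,v_{i+1},\dots,v_{r-1},y).$$
Clearly $\varphi(z)=0$. When we expand $\psi(z)$, each term with $j\neq i$ has $v_j$ as a repeated column and vanishes. Exchanging two columns in the remaining term gives
\begin{equation}\label{eq:swap}
\psi(z)=a_i\det(v_1,\dots,v_{i-1},u,v_{i+1},\dots,v_{r-1},v_i)=-a_i\varphi(u).
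\end{equation}

Suppose that $\psi(z)\notin W$. Choose $y_1,\dots,y_m\in V$ so that $\varphi(y_1),\dots,\varphi(y_m)$ is a basis of $W$. The $m+1$ elements
$$(\varphi+t\psi)(y_1),\ \dots,\ (\varphi+t\psi)(y_m),\ \psi(z)$$
are linearly independent over $K$ when $t=0$. Hence some $(m+1)\times(m+1)$ minor of their coordinate matrix is a nonzero polynomial in $t$. Since $K$ is infinite, they remain independent for some $t\neq0$. For this $t$ they all lie in $W_{\bv(t)}$, because $\psi(z)=(\varphi+t\psi)(t^{-1}z)$. This contradicts the definition of $m$. So $\psi(z)\in W$, and \eqref{eq:swap} gives $a_i\varphi(u)\in W$.
\end{proof}

\subsection{Avoiding all periods at once}

\begin{claim}\label{cl:generic}
There is a maximal tuple $\bv$ with $\Stab(W_\bv)=K$.
\end{claim}

\begin{proof}
Fix $K$-bases of $V$ and $L$, so that the entries of the matrix of $\varphi_\bv$ are polynomials over $K$ in the coordinates of $\bv$. Some $m\times m$ minor $P_0(\bv)$ of this matrix is not identically zero, and every $\bv$ with $P_0(\bv)\neq0$ is maximal.

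Let $L_1,\dots,L_s$ be the intermediate fields other than $K$. For each $j$, consider the $K$-subspace
$$D_j=\{y\in D:L_jy\subseteq D\}.$$
Since $\Stab(D)=K$, we have $D_j\neq D$. Choose a $K$-linear functional $\lambda_j:L\to K$ that vanishes on $D_j$ but not on $D$. The space $D$ is spanned by the elements $\varphi_\bv(u)$, so there is $u_j\in V$ for which the polynomial
$$P_j(\bv)=\lambda_j\big(\varphi_\bv(u_j)\big)$$
is not identically zero.

As $K$ is infinite, there is a tuple $\bv$ at which the product $P_0P_1\cdots P_s$ is nonzero. This tuple is maximal. If $\Stab(W_\bv)=L_j$ for some $j$, then $L_jW_\bv\subseteq W_\bv\subseteq D$. Thus $W_\bv\subseteq D_j$ and $P_j(\bv)=0$, a contradiction. Hence $\Stab(W_\bv)=K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Take $\bv$ from Claim \ref{cl:generic}. Its entries are linearly independent over $L$, so the kernel of $\varphi_\bv$ consists of the elements of $V$ of the form $a_1v_1+\dots+a_{r-1}v_{r-1}$ with $a_i\in L$. By Claim \ref{cl:period}, the coefficients of any such element lie in $\Stab(W_\bv)=K$. The kernel is therefore the $K$-span of $v_1,\dots,v_{r-1}$. It has dimension $r-1$, and so $\dim W_\bv=\dim V-r+1$.
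\end{proof}

\section{Theorem \ref{prox}}\label{sec:prox}

Here the independent switches of the overview can be used directly. They are a refinement of the contraction argument used for groups of prime order \cite{SS90}. A minimal choice of the base will rule out periods, and the following theorem then takes the place of the Cauchy--Davenport theorem.

\begin{theorem}[Kemperman--Scherk \cite{Kemperman,Scherk}]\label{KS}
Let $X$ and $Y$ be finite subsets of an abelian group, both containing $0$. If the only solution of $x+y=0$ with $x\in X$ and $y\in Y$ is $x=y=0$, then $|X+Y|\geq|X|+|Y|-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{prox}]
Among the $F$-avoiding bases of minimum cost, choose $B$ with $k=|A\setminus B|$ as small as possible. Restrict $M$ to $A\cup B$, contract $A\cap B$, and translate $F$ by $-w(A\cap B)$. We may thus assume that $M$ has rank $k$ and that $E$ is the disjoint union of $A$ and $B$. The base $A$ still has minimum cost. Every base other than $B$ is now closer to $A$ than $B$ is, so
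\begin{equation}\label{eq:unique}
w(B)\notin F,\qquad\text{and}\qquad w(B')\in F\text{ for every base }B'\neq B\text{ with }c(B')\leq c(B).
\end{equation}
We may assume that $k\geq1$. Write $B=\{b_1,\dots,b_k\}$ with $c(b_1)\leq\dots\leq c(b_k)$. For $g\in\Gamma$ and $1\leq i\leq k$, define
$$A_g=\{a\in A:w(a)=g\},\qquad A_{g,i}=\{a\in A_g:c(a)\leq c(b_i)\},$$
$$C_i=\big\{g\in\Gamma:b_i\in\cl(A_{g,i}\cup\{b_1,\dots,b_{i-1}\})\big\}.$$

\begin{claim}\label{cl:count}
$|C_1|+\dots+|C_k|=k$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $g$. List $A_g\cup B$ by nondecreasing cost, keeping the $b_i$ in order and placing elements of $A_g$ first in case of a tie. The list has $k+|A_g|$ entries and rank $k$, so exactly $|A_g|$ entries are spanned by their predecessors. The entry $b_i$ is one of these exactly when $g\in C_i$.

No $a\in A_g$ is spanned by its predecessors. Indeed, if $b\in B$ precedes $a$, then $c(b)<c(a)$. As $A$ has minimum cost, $A-a+b$ is not a base, so $b\in\cl(A-a)$. Thus all predecessors of $a$ lie in $\cl(A-a)$, and $a$ does not. It follows that $g$ belongs to exactly $|A_g|$ of the sets $C_i$. Summing over $g$ proves the claim.
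\end{proof}

\begin{claim}\label{cl:switch}
Let $I$ be a nonempty subset of $\{1,\dots,k\}$ and let $g_i\in C_i$ for each $i\in I$. Then
$$w(B)+\sum_{i\in I}\big(g_i-w(b_i)\big)\in F.$$
\end{claim}

\begin{proof}[Proof of claim]
Start from $B$ and go through the indices $i\in I$ in decreasing order. When we reach $i$, the current base $B^*$ contains $b_1,\dots,b_i$. The hyperplane $\cl(B^*-b_i)$ contains $b_1,\dots,b_{i-1}$ but not $b_i$. Since $g_i\in C_i$, some $a\in A_{g_i,i}$ lies outside this hyperplane, and we replace $B^*$ by the base $B^*-b_i+a$. This changes the weight by $g_i-w(b_i)$ and does not increase the cost. The final base differs from $B$, so its weight lies in $F$ by \eqref{eq:unique}.
\end{proof}

Let $Y_i=\{0\}\cup(C_i-w(b_i))$. Since $w(B)\notin F$, none of the sums $\sum_{i\in I}(g_i-w(b_i))$ in Claim \ref{cl:switch} is zero. Taking $I=\{i\}$ shows that $|Y_i|=|C_i|+1$. Taking general $I$ shows that $y_1+\dots+y_k=0$ with $y_i\in Y_i$ forces every $y_i$ to be zero. We may therefore apply Theorem \ref{KS} to $Y_1+\dots+Y_{j-1}$ and $Y_j$ for $j=2,\dots,k$. Together with Claim \ref{cl:count}, this gives
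$$|Y_1+\dots+Y_k|\geq1+\sum_{i=1}^k|C_i|=k+1.$$
By Claim \ref{cl:switch}, every nonzero element of this sumset lies in $F-w(B)$. Hence $k\leq|F|$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{main} leaves two kinds of cases of Conjecture \ref{conj} untreated. The first consists of matroids that are representable only in characteristics $p$ for which $\Gamma$ contains $\ZZ_p\times\ZZ_p$. Claim \ref{cl:period} still holds there, but the extension $L/K$ can have infinitely many intermediate fields, and Lemma \ref{lem:key} is false without the finiteness assumption. For example, take $\FF$ of characteristic $2$ and $\Gamma=\ZZ_2^d$ with $d\geq4$. Let $U$ be the $K$-span of $x_1,\dots,x_d$ and let $V=U\oplus U$. Then $\Stab(D(V))=K$. However, all squares lie in $K$, so $ab\cdot(a,b)\in V$ for every $(a,b)\in V$. It follows that $\dim W_\bv\leq\dim V-2$ for every $\bv$. This example does not contradict the conjecture, since its matroid is graphic. It shows that in these characteristics a single tuple $\bv$ need not reveal enough of $D(V)$.

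The second consists of the non-representable matroids. The switches of Section \ref{sec:prox} are available in every matroid. What is missing is a replacement for Claim \ref{cl:generic}, that is, a way to combine families of switches with different periods into one family that has none. Such a replacement would also give a purely combinatorial proof of Theorem \ref{main}.

\end{document}
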